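# Calibration-free determination of equations of state: application to the 2D Bose gas with an unknown trap and an unknown detector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in situ images determine the equation of state (EoS) of a trapped gas even when the trap and the detector response are unknown functions. The fit-free method of Desbuquois *et al.* [Phys. Rev. Lett. **113**, 020404 (2014)] requires a known trap, a linear detector and a scale-invariant gas. We remove all three requirements and allow each pixel its own monotone response. Under an explicit nondegeneracy condition, a scan of the cloud parameters fixes the density up to a factor and the potential up to its scale and zero. For smooth data, the error is almost linear in the noise. If the gas is scale invariant and all pixels share one response, three suitable images are enough, while two never are.

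---

A trapped atomic cloud contains many thermodynamic states at once. In the local density approximation (LDA), each point behaves as a uniform fluid whose chemical potential is lowered by the trap, so that a density profile traces out an isotherm [1]. Precise measurements of the EoS of quantum fluids rest on this observation [2–4]. Their accuracy depends on two conversions, from position to energy and from camera signal to density.

The two-dimensional Bose gas shows why these conversions matter. At weak coupling its phase-space density $\mathcal D$ depends only on $\alpha=\mu/k_{\rm B}T$ [5], and classical-field theory predicts this function across the Berezinskii–Kosterlitz–Thouless (BKT) transition [6]. At stronger coupling a second dimensionless variable enters [7]. Testing these predictions requires dense clouds, whose optical response is nonlinear [8,9] and may need to be calibrated as a function of position [10].

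Ku *et al.* [3] eliminated the thermometry of individual images by relating compressibility to pressure. Desbuquois *et al.* [4] turned this idea into a general formalism, in which the detectivity is one unknown constant. Fenech *et al.* [11] applied it to a gas without scale invariance. All three take the signal, after a prescribed optical correction, to be proportional to the density. Such corrections are obtained from models of the light scattering [9,10,12]. The trap has been inferred from the images themselves, but only by using a known harmonic axis [3] or a known EoS [13]. To our knowledge, no existing method treats the trap, the response and the EoS together as unknown functions.

This Letter solves that problem within the LDA. We first prove uniqueness and give a linear reconstruction procedure. We then bound the error for finitely many noisy images. Finally, we find the least number of images needed when the detector is uniform. The closest precedent is the self-calibration of cameras from several exposures, which leaves an unknown power law in the response [14]. In a gas, dimensional analysis removes that ambiguity. Our tools are Lie's symmetry method [15] and the iteration of functional equations [16]. Proofs are given in the Supplemental Material.

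We set $k_{\rm B}=1$ and specify a cloud by its chemical potential $\mu$ and by $k\geq1$ further energies $t=(t_1,\dots,t_k)$, with $t_1>0$. A scale-invariant gas has $k=1$ and $t_1=T$. A gas with tunable scattering length $a_s$ has $k=2$ and $t=(T,\hbar^2/ma_s^2)$. The LDA and dimensional analysis give

$$
n=N(\xi,t),\qquad \xi=\mu-V,\qquad N(\lambda\xi,\lambda t)=\lambda^\gamma N(\xi,t), \tag{1}
$$

where $\gamma=d/2$ in dimension $d$. We assume $N>0$ and $\partial_\xi N>0$. For $k=1$, in suitable units, $N=T^\gamma\mathcal D(\xi/T)$.

Clouds are labelled by $k+1$ control settings $\theta$, such as the loading time and the final evaporation depth, which range over a connected open set $\Theta$. The map $\theta\mapsto(\mu,t)$ is an unknown diffeomorphism. Pixels $x$ lie in an open interval $I$, for instance a radial cut, on which $dV/dx\neq0$. The recorded signal is

$$
s(\theta,x)=H_x\big(N(\mu-V(x),t)\big), \tag{2}
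$$

where each $H_x$ is strictly increasing. No relation between the responses of different pixels is assumed. We call $\Theta\times I$ the *window*, and a choice of $(\mu,t,V,N,H)$ a *model*. In the true model, $\mu,t,V,N$ are smooth. A tilde marks a competing model with the same $k$ and $\gamma$.

Although $H_x$ is unknown, pixel $x$ still tells us which clouds have the same density at $x$. It therefore measures isochores, whose slopes are

$$
p_j(\xi,t)=\left.\frac{\partial\mu}{\partial t_j}\right|_{n}=-\frac{\partial_jN}{\partial_\xi N},\qquad \partial_j\equiv\frac{\partial}{\partial t_j}. \tag{3}
$$

The family of all isochores is preserved by a shift and by a dilation of the energies, generated by

$$
Z_0=\partial_\mu+\partial_V,\qquad Z_1=\mu\,\partial_\mu+\sum_jt_j\partial_j+V\partial_V. \tag{4}
$$

The central step is to show that there are no other continuous symmetries. Write $p'=\partial_\xi p_1$ and consider the $3k+3$ functions

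$$
p',\ \ \xi p',\ \ \xi^2p',\ \ 1,\ \ p_j,\ \ p_1p_j\ \ (1\le j\le k),\qquad \partial_jp_1\ \ (2\le j\le k). \tag{5}
$$

A point of the window is *regular* if their Wronskian in $\xi$ is nonzero there. The model is regular if every cloud has at least one regular pixel, and every pixel is regular for at least one cloud.

**Theorem 1.** *Let the true model be regular. Let a competing model, with $\tilde\mu,\tilde t,\tilde V,\tilde N$ of class $C^{3k+5}$, give the same signals. Then, throughout the window,*

$$
\tilde n=\beta n,\qquad \tilde V=\zeta V+V_0, \tag{6}
$$

*with constants $\beta,\zeta>0$ and $V_0$. If $k=1$, there are also constants $a,a',a''$ such that*

$$
\tilde\alpha=a\alpha+a',\qquad \tilde{\mathcal D}(\tilde\alpha)=a''\,\mathcal D(\alpha), \tag{7}
$$

*where $\alpha=\xi/T$.*

These freedoms cannot be reduced, since each can be absorbed into the other unknowns. Reference [4] also leaves three constants, namely $\alpha_0$, $\mathcal D_0$ and the detectivity, and fixes them on a Hartree–Fock segment. Such a segment also fixes the three constants in (7). Thus no additional information about the fluid is needed.

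For $k\ge2$, Eq. (6) turns every image into a calibrated isotherm. Its temperature and the zero of $\mu$ can then be assigned from the dilute wings as usual.

The theorem comes with a procedure, which we write for $k=1$. Let $\sigma(\theta,x)$ be the slope $d\theta_1/d\theta_2$ of the curves of constant signal at pixel $x$. A vector field $Z=z_1(\theta)\partial_{\theta_1}+z_2(\theta)\partial_{\theta_2}+C(x)\partial_x$ preserves these curves if and only if

$$
\partial_{\theta_2}z_1+(\partial_{\theta_1}z_1-\partial_{\theta_2}z_2)\,\sigma-(\partial_{\theta_1}z_2)\,\sigma^2=Z\sigma. \tag{8}
$$

This equation is linear and homogeneous, and its coefficients are measured quantities. For a regular model its solution space is exactly two-dimensional.

The commutator of two independent solutions gives $Z_0$ up to a factor. The condition $[Z_0,Z_1]=Z_0$ then gives $Z_1$, up to the choice of the zero of energy. If $C_0$ and $C_1$ are their $\partial_x$ components,

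$$
V=C_1/C_0, \tag{9}
$$

with the sign of $Z_0$ chosen so that the density falls as $V$ rises. The density is constant on the measured curves and satisfies

$$
Z_0\ln n=0,\qquad Z_1\ln n=\gamma, \tag{10}
$$

so one quadrature gives $\ln n$. Likewise $T$ follows from $Z_0T=0$ and $Z_1T=T$, and $\mu$ from $Z_0\mu=1$ and $Z_1\mu=\mu$. The existence of two solutions of (8) tests the hypotheses, as the data collapse does in Ref. [4].

Two examples show why the hypotheses are needed. A Boltzmann gas has no regular point, and the theorem fails for it: any positive power of a Boltzmann profile is another Boltzmann profile in the same trap. A one-parameter scan can also fail. If the density grows along the scan at every pixel, any other model with this property reproduces the signals after a change of the $H_x$.

We now apply the theorem to the 2D Bose gas. Suppose that a scale-invariant EoS is analytic in the normal phase and has a convergent fugacity expansion,

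$$
\mathcal D=e^\alpha+2b_2e^{2\alpha}+\dots,\qquad b_2\neq0. \tag{11}
$$

Then every normal-phase value of $\alpha$ is regular, apart from isolated ones. The Hartree–Fock EoS used in Ref. [4] has $2b_2=1/2-\tilde g/\pi$, which is nonzero at the experimental coupling $\tilde g\approx0.1$.

It is therefore enough that each cloud has a normal rim inside the window and that one cloud is normal throughout it. In the critical and superfluid regions we need only smoothness and positive compressibility, both of which are expected across the BKT transition. The window need not reach the dilute wings. We also verify regularity for $k=2$ in the Hartree–Fock theory with a running coupling.

Real data are finite and noisy. Fix $K\ge3k+5$ and $\Lambda>0$, and call a model *admissible* if it satisfies two conditions:

- The functions $\mu(\theta)$, $t(\theta)$, $V(x)$, $\ln N$ and $\ell\mapsto H_x(e^\ell)$ have $C^K$ norm at most $\Lambda$.
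- The quantities $t_1$, $|\det\partial(\mu,t)/\partial\theta|$, $|dV/dx|$, $\partial_\xi\ln N$ and $\partial_\ell H_x(e^\ell)$ are at least $1/\Lambda$.

The responses may still vary arbitrarily from pixel to pixel. The data have *mesh* $h$ if every ball of radius $h$ in $\Theta$ contains a recorded cloud, and every interval of length $h$ in $I$ contains a recorded pixel.

**Theorem 2.** *Let the true model be regular and admissible. Let an admissible competitor reproduce its signals to within $\varepsilon$ on data of mesh $h$, and put*

$$
\eta=(\varepsilon+h^K)^{1-(3k+4)/K}. \tag{12}
$$

*On any compact part of the window, and for small enough $\eta$, Eqs. (6) and (7) hold with errors at most $c\eta$. The constant $c$ and the threshold on $\eta$ depend only on the true model, $K$, $\Lambda$ and the compact set.*

For a scale-invariant gas the exponent is $1-7/K$. Even a perfectly calibrated apparatus cannot give an exponent above 1, because a change of order $\varepsilon$ in the EoS changes the signal by order $\varepsilon$. For smooth data, ignorance of the trap and detector thus costs an arbitrarily small power of the noise.

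If all pixels respond alike, the scan can be reduced to three clouds. For this statement we take $k=1$, and we let $V$ be any function on the pixels whose range is $[0,\infty)$. Put $F=\ln\mathcal D$ and $U(\ell)=\ln H(e^\ell)$. In both models we assume that $F$ and $U$ are $C^1$ with positive derivatives, and that as $z\to-\infty$,

$$
F(z)=z+O(e^z),\qquad U(z)=z+{\rm const}+O(e^z),\qquad F',U'\to1. \tag{13}
$$

This says that the gas becomes ideal, and the detector linear, at vanishing density. No regularity condition of the form (5) is required.

**Theorem 3.** *Consider three clouds whose unknown parameters satisfy*

$$
T_1<T_2<T_3,\qquad \mu_1/T_1<\mu_2/T_2\le\mu_3/T_3.
$$

*Their images determine $V$ up to its scale and zero. They determine $\mathcal D$ for all $\alpha\le\mu_2/T_2$, up to $\mathcal D(\alpha)\to e^\kappa\mathcal D(\alpha-\kappa)$. They determine $H$ up to the peak density of cloud 2, apart from the unit of density. Two images never determine both $V$ and $\mathcal D$ to this extent.*

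The remaining constant $\kappa$ is fixed by the value of $b_2$, when it is nonzero.

These results have limits. They assume the LDA, a trap common to all clouds, and a response that depends only on the local density. Optical blurring is covered only insofar as it can be counted in $\varepsilon$. The constant in Theorem 2 is not evaluated, and it may be large when the window is nearly Boltzmann. Theorem 3 concerns exact data. We have analysed no experimental or simulated images.

In conclusion, the two symmetries (4) are enough to calibrate an EoS measurement. They fix both the energy axis and the density axis from the images alone, with or without scale invariance. The data set of Ref. [4], about 80 images with varying temperature and atom number, is a scan of the required kind. Reanalysing it in this way could test whether the reported 15% deviation from classical-field theory depends on the calibration of the trap and the detector.

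## References

1. T.-L. Ho and Q. Zhou, Nat. Phys. **6**, 131 (2010).
2. S. Nascimbène *et al.*, Nature **463**, 1057 (2010).
3. M. J. H. Ku, A. T. Sommer, L. W. Cheuk and M. W. Zwierlein, Science **335**, 563 (2012).
4. R. Desbuquois *et al.*, Phys. Rev. Lett. **113**, 020404 (2014); arXiv:1403.4030.
5. C.-L. Hung, X. Zhang, N. Gemelke and C. Chin, Nature **470**, 236 (2011); T. Yefsah *et al.*, Phys. Rev. Lett. **107**, 130401 (2011).
6. N. Prokof'ev and B. Svistunov, Phys. Rev. A **66**, 043608 (2002).
7. Y. Rabahi, I. Balog and A. Rançon, arXiv:2611.30407.
8. L. Chomaz *et al.*, New J. Phys. **14**, 055001 (2012).
9. R. Veyron *et al.*, arXiv:2110.12505.
10. T. Vibel *et al.*, arXiv:2402.06514.
11. K. Fenech *et al.*, Phys. Rev. Lett. **116**, 045302 (2016).
12. G. Reinaudi *et al.*, Opt. Lett. **32**, 3143 (2007); K. Hueck *et al.*, arXiv:1702.01943.
13. M. Link *et al.*, arXiv:2310.16006.
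14. M. D. Grossberg and S. K. Nayar, IEEE Trans. Pattern Anal. Mach. Intell. **25**, 1455 (2003).
15. P. J. Olver, *Applications of Lie Groups to Differential Equations* (Springer, 1993).
16. M. Kuczma, B. Choczewski and R. Ger, *Iterative Functional Equations* (Cambridge University Press, 1990).
17. H. Wendland and C. Rieger, Numer. Math. **101**, 729 (2005).

---

# Supplemental material

***Rigidity of the two symmetries.*** We use the true $(\mu,t,V)$ as coordinates on the window and put $q=3k+2$. Estimates hold on compact subsets, and each may use the preceding one on a larger compact subset. Repeated indices $j$ are summed.

The fields $Y_j=\partial_j+p_j\partial_\mu$ span the isochores. For a field

$$
Z=A(\mu,t)\,\partial_\mu+B_j(\mu,t)\,\partial_j+C(V)\,\partial_V,
$$

a direct computation gives

$$
[Y_1,Z]=R[Z]\,\partial_\mu+(Y_1B_j)\,Y_j, \tag{S1}
$$

$$
R[Z]=Y_1A-p_jY_1B_j-(A-C)\,p'-B_j\,\partial_jp_1. \tag{S2}
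$$

A field that preserves the isochores has $R[Z]=0$. Since $p_1$ is homogeneous of degree zero,

$$
\xi p'+t_j\partial_jp_1=0, \tag{S3}
$$

and hence $R[Z_0]=R[Z_1]=0$.

**Lemma.** *Let the model be regular and $\|R[Z]\|_{C^q}\le\eta$. Then $Z=c_0Z_0+c_1Z_1+O(\eta)$ for some constants $c_0,c_1$. For the component $C$, the estimate holds in $C^2$.*

*Proof.* Let $\varphi_1,\dots,\varphi_q$ be the functions (5) other than $\xi^2p'$. Eliminating $\partial_1p_1$ from (S2) with (S3) gives

$$
R[Z]=C(V)\,p'+\sum_{b=1}^q\kappa_b(\mu,t)\,\varphi_b(\xi,t). \tag{S4}
$$

The coefficients of $p'$, of $\xi p'$, and of $\partial_jp_1$ for $j\geq2$ are, respectively,

$$
-A,\qquad B_1/t_1,\qquad t_jB_1/t_1-B_j. \tag{S5}
$$

At fixed $t$, define a differential operator in $\xi$ by the Wronskian

$$
L[y]={\rm Wr}(\varphi_1,\dots,\varphi_q,\,p'y)=\sum_{i=0}^ql_i(\xi,t)\,y^{(i)}.
$$

Both $p'$ and $\xi p'$ are among the $\varphi_b$, so $L[1]=L[\xi]=0$ and $l_0=l_1=0$. It follows that $2l_2=L[\xi^2]$, which is nonzero exactly at regular points.

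Each $\varphi_b$ is homogeneous in $(\xi,t)$, and so is $p'$. Every term of the Wronskian contains the same total number of derivatives. Therefore $l_i$ is homogeneous of degree $w+i$, with $w$ independent of $i$.

At fixed $(\mu,t)$, regard (S4) as a function of $\xi=\mu-V$ and take its Wronskian with $\varphi_1,\dots,\varphi_q$. The sum over $b$ drops out, leaving

$$
\sum_{i=2}^q(-1)^i\,l_i(\xi,t)\,C^{(i)}(V)=O(\eta). \tag{S6}
$$

Fix a pixel and choose a cloud for which it is regular, with local variables $(\xi,t)$. For $V$ near that pixel and $\lambda$ near 1, the clouds $(V+\lambda\xi,\lambda t)$ lie in the window. Applying (S6) to them gives

$$
\sum_{i=2}^q(-\lambda)^i\,l_i(\xi,t)\,C^{(i)}(V)=O(\eta).
$$

A polynomial of fixed degree that is $O(\eta)$ on a fixed interval has coefficients $O(\eta)$. Since $l_2\neq0$, we obtain $C''=O(\eta)$ near the pixel. By compactness, $C=c_0+c_1V+O(\eta)$ in $C^2$ on any compact interval of pixels.

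Subtract $c_0Z_0+c_1Z_1$ from $Z$. This leaves $R$ unchanged and makes $C=O(\eta)$, so (S4) becomes $\sum_b\kappa_b\varphi_b=O(\eta)$.

Now fix a cloud. Near one of its regular pixels the $\varphi_b$ are linearly independent. We can therefore choose $q$ pixels at which the matrix of their values is invertible, and it stays invertible for nearby clouds. Hence $\kappa_b=O(\eta)$ locally, and by compactness on any compact set of clouds. Equation (S5) then gives $A,B_j=O(\eta)$. ∎

The case $\eta=0$ shows that the solutions of (8) are exactly the combinations of $Z_0$ and $Z_1$.

***Proof of Theorems 1 and 2.*** Put $f=\ln\tilde n$ and $g_j=Y_jf$.

*Step 1: the competing density is nearly constant on true isochores.* In Theorem 1, $s=\tilde s$ is constant along the flow of $Y_j$. Since $\tilde H_x$ is injective, $g_j=0$. In that case we set $\eta=0$ below.

For Theorem 2 we use two standard inequalities, valid on compact subsets of the domain. They are the interpolation inequality and, for small mesh, the sampling inequality [17]:

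$$
\|u\|_{C^i}\le c\,\|u\|_{C^0}^{1-i/K}\|u\|_{C^K}^{i/K},\qquad 
\|u\|_{C^0}\le c\Big(\max_{\rm samples}|u|+h^K\|u\|_{C^K}\Big).
$$

Let $\varepsilon_*=\varepsilon+h^K$. At each recorded pixel, $s-\tilde s$ is bounded in $C^K$ as a function of $\theta$. The sampling inequality makes it $O(\varepsilon_*)$.

Along a flow line of $Y_j$ the true signal is constant. The lower bound on the slope of $\tilde H_x$ then shows that $f$ varies by $O(\varepsilon_*)$ on this line. Interpolation along a segment of fixed length gives $g_j=O(\varepsilon_*^{1-1/K})$ at recorded pixels.

The function $g_j$ does not involve the responses and is bounded in $C^{K-1}$ in all variables. Sampling in $x$ extends the estimate to all pixels, because $h^{K-1}\le\varepsilon_*^{1-1/K}$. A second interpolation, between $C^0$ and $C^{K-1}$, gives

$$
\|g_j\|_{C^{q+1}}\le c\,\varepsilon_*^{(K-q-2)/K}=c\eta. \tag{S7}
$$

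*Step 2: the competing symmetries are nearly true symmetries.* Let $\tilde Z_0,\tilde Z_1$ be the fields (4) of the competitor, written in true coordinates. They have the form required by the Lemma, their coefficients are bounded in $C^{K-1}$, and

$$
\tilde Z_0f=0,\qquad \tilde Z_1f=\gamma. \tag{S8}
$$

For either field $Y_1\tilde Zf=0$, so applying (S1) to $f$ gives

$$
R[\tilde Z]\;\partial_\mu f=-\tilde Zg_1-(Y_1\tilde B_j)\,g_j .
$$

The gradient of $f$ in the cloud variables is bounded away from zero, because $\partial_{\tilde\mu}f>0$ is. Since $\partial_jf=g_j-p_j\partial_\mu f$, the factor $|\partial_\mu f|$ is also bounded away from zero for small $\eta$. Thus $\|R[\tilde Z]\|_{C^q}=O(\eta)$, and the Lemma yields

$$
\tilde Z_0=u_0Z_0+u_1Z_1+O(\eta),\qquad \tilde Z_1=v_0Z_0+v_1Z_1+O(\eta),
$$

with bounded constants $u_i,v_i$.

*Step 3: the potential.* With primes denoting $d/dV$, the $\partial_V$ components of these fields are $\tilde C_0=1/\tilde V'$ and $\tilde C_1=\tilde V/\tilde V'$. They obey $\tilde C_0\tilde C_1'-\tilde C_1\tilde C_0'=\tilde C_0$. Substitution gives

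$$
u_0v_1-u_1v_0=u_0+u_1V+O(\eta)
$$

on an interval of $V$, so $u_1=O(\eta)$. As $|\tilde C_0|$ is bounded below, so is $|u_0|$, and therefore $v_1=1+O(\eta)$. With $\zeta=1/u_0$ and $V_0=v_0/u_0$,

$$
\tilde Z_0=\zeta^{-1}Z_0+O(\eta),\qquad \tilde Z_1=Z_1+\zeta^{-1}V_0Z_0+O(\eta). \tag{S9}
$$

In particular $\tilde V=\tilde C_1/\tilde C_0=\zeta V+V_0+O(\eta)$.

*Step 4: the density.* Put $\psi=f-\ln n$. By (S7)–(S9), the derivatives $Y_j\psi$, $Z_0\psi$ and $Z_1\psi$ are all $O(\eta)$.

These $k+2$ fields form a basis at every point. Indeed, the $Y_j$ are independent and annihilate both $V$ and $n$, whereas $Z_0V=1$, $Z_0n=0$ and $Z_1n=\gamma n\ne0$. Hence $d\psi=O(\eta)$, and connectedness gives $\psi=\ln\beta+O(\eta)$. Each density decreases with its own potential, so $\zeta>0$. This proves (6).

*Step 5: the EoS for $k=1$.* The competitor satisfies $\tilde Z_0\tilde T=0$, $\tilde Z_1\tilde T=\tilde T$, $\tilde Z_0\tilde\mu=1$ and $\tilde Z_1\tilde\mu=\tilde\mu$. Let $\chi$ be either $\tilde T$ or $\tilde\mu-\zeta\mu-V_0$. Equation (S9) gives

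$$
\partial_\mu\chi=O(\eta),\qquad T\partial_T\chi=\chi+O(\eta).
$$

Thus $\chi/T$ is constant up to $O(\eta)$. Inserting this in $\tilde\alpha=(\tilde\mu-\tilde V)/\tilde T$ and $\tilde{\mathcal D}=\tilde n/\tilde T^\gamma$ proves (7).

When $\eta=0$, the constants agree on overlapping compact sets, so the identities hold on the whole window. ∎

***Regularity in the normal phase.*** Take $t_1=T$ and write the EoS as $\xi=M(n,t)$. Suppose that $M$ is analytic in the normal phase, and that $M-T\ln n$ is analytic at $n=0$. Then

$$
p_j=\partial_jM,\qquad p'=\frac{\partial_n\partial_1M}{\partial_nM},\qquad \partial_jp_1=\partial_j\partial_1M-p'p_j ,
$$

where derivatives of $M$ in $t$ are taken at fixed $n$. The function $p_1-\ln n$ is analytic at $n=0$, and so are the $2k$ functions

$$
1,\quad p',\quad p_j,\quad \partial_jp_1\qquad(2\le j\le k). \tag{S10}
$$

We claim that if the functions (S10) are linearly independent, then so are the functions (5). A linear relation among the latter has the form

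$$
Q(\xi)\,p'+\sum_{j\ge2}\kappa_j\,\partial_jp_1=P(p_1)+\sum_{j\ge2}(e_j+e_j'p_1)\,p_j ,
$$

with quadratic polynomials $Q=\sum Q_i\xi^i$ and $P=\sum P_ip_1^i$. This is a polynomial identity in $\ln n$ whose coefficients are analytic at $n=0$. Each coefficient must therefore vanish.

- The coefficient of $\ln^2n$ gives $Q_2T^2p'=P_2$, so $Q_2=P_2=0$.
- The coefficient of $\ln n$ then gives $Q_1Tp'=P_1+\sum e_j'p_j$, so these constants vanish too.
- What remains is a relation among (S10), which is trivial.

This proves the claim. The Wronskian of independent analytic functions has only isolated zeros, so all other normal-phase values of $\xi$ are regular.

For $k=1$, the condition is simply that $p'$ is not constant. Here $p_1=\alpha-\gamma\mathcal D/\mathcal D'$, and (11) gives

$$
Tp'=1+2\gamma b_2e^\alpha+\dots
$$

Thus $b_2\neq0$ suffices. The same expansion shows that a normal-phase segment fixes the constants in (7). If $\mathcal D(a\alpha+a')=a''\mathcal D(\alpha)$ on such a segment, analyticity extends the identity to $\alpha\to-\infty$. The first two terms of (11) then force $a=a''=1$ and $a'=0$.

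For $k=2$, consider the Hartree–Fock gas with a running coupling. In units where $\mathcal D=n/T$,

$$
M=T\ln(1-e^{-n/T})+Gn,\qquad G=\tilde g(t_2/T)/\pi>0,\qquad \partial_2G\neq0.
$$

The functions (S10) span the same space as $1,p',n,np'$. They can be dependent only if $p'$ is a rational function of $n$. However,

$$
p'=\frac{T^{-1}\mathcal De^{\mathcal D}(e^{\mathcal D}-1)^{-2}+\partial_TG}{(e^{\mathcal D}-1)^{-1}+G}
$$

has a pole at every nonzero multiple of $2\pi i$. It is not rational, so the condition holds.

***Reconstruction from three images.*** From now on $j=1,2,3$ labels the clouds and is not summed. In each model choose units with $T_1=1$. Remove the constant in (13) by shifting $\ln n$ and $\alpha$ by the same amount, which is the freedom $\kappa$ of Theorem 3.

Put $\tau_j=\gamma\ln T_j$ and $y_j=\ln s_j$. At every pixel,

$$
y_j=U\big(\tau_j+F(\alpha_j)\big),\qquad \alpha_j=a_j+\alpha_1/T_j, \tag{S11}
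$$

with constants $a_j$. In the wings, (13) gives

$$
T_j=\lim y_1/y_j,\qquad a_j=\lim\,(y_j-y_1/T_j)-\tau_j .
$$

The two models therefore share $T_j$, $\tau_j$ and $a_j$.

*The models agree in the wings.* Let $u=U^{-1}$, and define

$$
w_j(y)=F^{-1}\big(u(y)-\tau_j\big)=y-\tau_j+O(e^y).
$$

This is the value of $\alpha$ at which cloud $j$ gives the signal $e^y$. Put $\Delta_j=\tilde w_j-w_j$ and $\delta=\tilde F-F$. Equation (S11) gives

$$
\Delta_j(y_j)=\Delta_1(y_1)/T_j,\qquad y_1=T_jy_j+O(1). \tag{S12}
$$

Since $u=\tau_j+F\circ w_j$ in both models, the mean value theorem gives

$$
\tilde u(y)-u(y)=\delta\big(w_j(y)\big)+m_j(y)\,\Delta_j(y),\qquad \tfrac12\le m_j\le2, \tag{S13}
$$

for all sufficiently negative $y$.

Let $\rho=\sup_{y\le y_0}e^{-y}|\Delta_1(y)|$, which is finite by (13). We take $y_0$ very negative, and the constants below are independent of $y_0$. Because $T_3>T_2>1$, Eq. (S12) gives

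$$
\Delta_2(y),\ \Delta_3(y)=O(\rho e^{T_2y})\qquad\text{for }y\le y_0+2\tau_2 .
$$

Subtracting (S13) for $j=2$ and $j=3$ yields, in the same range,

$$
\delta\big(w_2(y)\big)-\delta\big(w_3(y)\big)=O(\rho e^{T_2y}).
$$

Now $w_3(y)=w_2(y')$, where $u(y')=u(y)-(\tau_3-\tau_2)$ and hence $y'\le y-(\tau_3-\tau_2)/2$. Iterate this relation and use $\delta(-\infty)=0$. The errors form a geometric series, so

$$
\delta\big(w_2(y)\big)=O(\rho e^{T_2y}).
$$

By (S13), the same bound holds for $\tilde u-u$. For $y\le y_0$ it also holds for $\delta(w_1(y))$, because $w_1(y)=w_2(y'')$ with $y''\le y+2\tau_2$. Equation (S13) with $j=1$ now gives $\Delta_1(y)=O(\rho e^{T_2y})$, that is,

$$
\rho\le c\,e^{(T_2-1)y_0}\rho .
$$

For sufficiently negative $y_0$ this forces $\rho=0$. Thus $\tilde F=F$ and $\tilde U=U$ on a half-line.

*The agreement propagates inward.* The ordering of the clouds and $V\ge0$ imply that $\alpha_3\ge\alpha_2$ at every pixel, and that $\alpha_2-\alpha_1$ has a positive lower bound. Since $F'$ is bounded below on the range in use, we can choose $0<\omega\le\tau_3-\tau_2$ with $F(\alpha_2)-F(\alpha_1)\ge\omega$ everywhere.

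Let $\mathsf P(\ell)$ be the statement that $\tilde U=U$ on $(-\infty,\ell]$, and that $\tilde F=F$ wherever $F\le\ell-\tau_2$. We have proved it for very negative $\ell$. Assume $\mathsf P(\ell)$ and put $\ell'=\min(\ell+\omega,\ \max\ln n_2)$.

1. At a pixel with $\ln n_2\le\ell'$, we have $\ln n_1=F(\alpha_1)\le\ell-\tau_2$. Both $F$ and $U$ agree there, so image 1 gives $\tilde\alpha_1=\alpha_1$. By (S11), $\tilde\alpha_j=\alpha_j$ for all $j$.
2. Every value $\ell''\le\ell'$ equals $\ln n_3$ at such a pixel, because $n_3>n_2$ everywhere. There $F(\alpha_3)=\ell''-\tau_3\le\ell-\tau_2$, so $\tilde F(\alpha_3)=F(\alpha_3)$. Image 3 then gives $\tilde U(\ell'')=U(\ell'')$.
3. Image 2 now gives $\tilde F(\alpha_2)=F(\alpha_2)$ wherever $\ln n_2\le\ell'$.

This proves $\mathsf P(\ell')$. After finitely many steps we reach $\ell'=\max\ln n_2$, and then $\tilde\alpha_1=\alpha_1$ at every pixel. Since $\alpha_1$ is an affine function of $V$, the first part of Theorem 3 follows.

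***Two images are insufficient.*** If $T_1=T_2$, choose units in which both equal 1. Any $\tilde F$ that differs from $F$ on a bounded interval and meets our assumptions gives the same images, with $\tilde U=U\circ F\circ\tilde F^{-1}$. Thus $\mathcal D$ is undetermined.

If $T_1<T_2$, keep the cloud parameters and set $\tilde V=\chi(V)$. Here $\chi$ is a smooth diffeomorphism of $[0,\infty)$ that is close to the identity, and differs from it only on a compact subset of $(0,\infty)$.

Let $\tilde w_j(y)$ be the value of $(\mu_j-\tilde V)/T_j$ at the pixels where $y_j=y$. These functions are $C^1$, have positive derivatives, and equal $w_j$ in the wings. On the common signal range, $w_1-w_2$ has a positive lower bound. So does $\tilde w_1-\tilde w_2$, if $\chi$ is close enough to the identity.

Set $\tilde F=F$ in the far wings and continue it by

$$
\tilde F\big(\tilde w_1(y)\big)=\tilde F\big(\tilde w_2(y)\big)+\tau_2 .
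$$

This relation already holds in the wings, and it reaches any point of the common signal range in finitely many steps. It therefore defines a $C^1$ function with positive derivative, which we extend beyond that range with the same properties.

Finally, define $\tilde U$ by $\tilde U\big(\tau_j+\tilde F(\tilde w_j(y))\big)=y$. The recursion makes the definitions for $j=1$ and $j=2$ consistent. The new model satisfies (13) and reproduces both images exactly, although $\tilde V$ is not an affine function of $V$. This completes the proof of Theorem 3. ∎
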